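\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\bar}{\overline}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Defn}[1]{{\boldmath\it\bfseries #1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\en}{\mathsf e}
\newcommand{\mo}{\mathsf j}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title[Density of compatible anti-de Sitter data]{Anti-de Sitter initial data satisfying all corner conditions is dense}
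\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vacuum initial data with negative cosmological constant can be evolved smoothly with a prescribed conformal boundary only if it satisfies infinitely many corner conditions at infinity. We show that, for any boundary metric extending the conformal infinity of the data, all of these conditions can be achieved by an arbitrarily small deformation supported arbitrarily near infinity. In particular, data compatible with the reflecting boundary condition is dense among vacuum data of finite energy. This answers a question of Friedrich.
\end{abstract}

\maketitle

\section*{Introduction}

An asymptotically anti-de Sitter spacetime has a timelike conformal boundary, and is determined by its initial data only after a condition has been imposed there. Helmut Friedrich proved in \cite{F95} that in four spacetime dimensions one may prescribe the conformal class of the boundary. See \cite{EK} for higher dimensions, and \cite{CVK}, \cite{Souetre} for other formulations and boundary conditions. A smooth solution exists only if the initial and boundary data satisfy corner conditions of every order where they meet.

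If the boundary metric may be chosen after the initial data, these conditions merely fix its Taylor series in time. Usually, however, the boundary metric comes first. For instance, the reflecting boundary condition used in the study of the instability of anti-de Sitter space \cite{BR} requires it to be conformally flat. Friedrich observed in \cite[Proposition 4.1]{F14} that this imposes differential conditions of all orders on the initial data at infinity, and he asked in \cite[\S5]{F14} to what extent solutions of the constraint equations satisfying them can be constructed systematically. The conformal method \cite{ACF}, \cite{AC} yields many smoothly compactifiable solutions, but the corner conditions involve the conformal factor, which depends nonlocally on the free data. The problem was raised again by Diego Carranza and Juan Valiente Kroon \cite[\S4.3.6]{CVK}. Gary Horowitz and Diandian Wang \cite{HW} have shown by example how restrictive the conditions are.

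The known way to meet them is to attach the end of a given spacetime. Piotr Chru\'sciel and Erwann Delay \cite{CD09} glue time-symmetric data of dimension $n$ to an exact Kottler end, under a smallness condition if $n\geq3$, a fast decay condition if $n\geq5$, or a genericity condition if $n\geq9$. Aren Martinian \cite{Martinian} has recently included the momentum constraint and weakened the smallness condition. For $n=3$ these theorems apply only to data that is already very close to an explicit solution in the gluing region.

Here we show that every asymptotically hyperbolic vacuum data set can be approximated by vacuum data that satisfies all corner conditions and is unchanged on any given compact set. We allow every dimension $n\geq3$ and every boundary metric extending the conformal infinity of the data. There is no assumption of smallness, symmetry, genericity or constant mean curvature. For data of finite energy the approximation holds in the energy norm, so that the mass and the other charges converge. If the corner conditions already hold to some finite order, then the approximation holds to that order. The last statement is an analogue, for the constraint equations, of the approximation of compatible data for linear hyperbolic systems by Jeffrey Rauch and Frank Massey \cite{RM}.

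Instead of attaching an exact solution, we match the data to a formal solution of Charles Fefferman and Robin Graham \cite{FG}, whose energy and momentum densities are found in the course of the construction. Truncation to a model near conformal infinity, followed by a uniformly controlled correction, is used in the density theorems for hyperboloidal data of \cite{ASA} and \cite{DS}. We make our corrections by the weighted adjoint method of \cite{Corvino}, \cite{CS} and \cite{CD03}. That method works at a fixed rate of decay, and it fails at the rate at which the mass appears. The main work below is to cross this critical rate and then to raise the rate to infinity.

\section{Discussion of main results}

\subsection{Asymptotically hyperbolic initial data}
Let $M$ be the interior of a compact manifold $\bar M$ of dimension $n\geq3$ with boundary $\Sigma$. We fix a collar neighborhood of $\Sigma$ with coordinates $(\rho,\theta)$, where $\Sigma=\{\rho=0\}$, and set $s=-\log\rho$. Given a metric $q$ on $\Sigma$, let $b$ be a metric on $M$ which near $\Sigma$ is
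\begin{equation}\label{b}
b=\rho^{-2}(d\rho^2+q)=ds^2+e^{2s}q .
\end{equation}
Unless otherwise indicated, norms, traces and covariant derivatives are those of $b$. Near $\Sigma$, components of tensors refer to the frame $\nu=\partial_s$, $e^{-s}\partial_{\theta^A}$. We write $u=O(\rho^a)$ if the components of $u$, and all their derivatives in $(s,\theta)$, are bounded by multiples of $\rho^a$.

We record a smooth initial data set $(g,K)$ as $D=(g,\pi)$, where $\pi^{ij}=K^{ij}-(\tr_gK)g^{ij}$. It is \Defn{vacuum}, with cosmological constant $-n(n-1)/2$, if
\begin{equation}\label{Phi}
\Phi(D):=\Big(R[g]-|\pi|_g^2+\tfrac1{n-1}(\tr_g\pi)^2+n(n-1),\ \Div_g\pi\Big)=0 .
\end{equation}

We measure decay in two scales of Fr\'echet spaces of smooth tensor fields on $M$. They are defined by the following conditions near $\Sigma$:
\begin{align*}
u\in\cH_\delta&\iff \rho^{-\delta}|\nabla^ju|\in L^2(ds\,d\theta)\ \text{ for all } j,\\
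u\in\cA_\delta&\iff \rho^{-\delta}\partial_s^j\partial_\theta^\beta u\in L^2(ds\,d\theta)\ \text{ for all } j,\beta .
\end{align*}
Here $d\theta$ is the volume element of $q$, and convergence includes smooth convergence on compact sets. We have $\cA_\delta\subset\cH_\delta$. Elements of $\cA_\delta$ are $O(\rho^\delta)$, and fields that are $O(\rho^a)$ belong to $\cA_\delta$ for $\delta<a$. Elements of $\cH_\delta$ need not have any tangential regularity at $\Sigma$. The space $\cH_{n/2}$, defined by $\int\rho^{-1}|\nabla^ju|^2\,dV_b<\infty$, is the space of fields of \Defn{finite energy}.

\subsection{Formal solutions}\label{sec:formal}
A \Defn{boundary metric} is a Lorentzian metric $\gamma=-dt^2+q_t$ on $(-t_0,t_0)\times\Sigma$ with $q_0=q$. Every Lorentzian metric inducing $q$ on $\{t=0\}$ takes this form in Gaussian coordinates.

We use the following theorem of Fefferman and Graham \cite[Theorem 4.8]{FG}. There is a one-form $\mathfrak d$, determined locally by $\gamma$ and zero for odd $n$, with this property. For each trace-free symmetric tensor $\tau$ with $\Div_\gamma\tau=\mathfrak d$ there is a formal series $\gamma_\rho=\gamma+O(\rho^2)$ such that
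\begin{equation}\label{FG}
\mathbf g=\rho^{-2}(d\rho^2+\gamma_\rho)
\end{equation}
satisfies $\Ric[\mathbf g]=-n\mathbf g$ to infinite order, and such that $\tau$ is the trace-free part of the coefficient of $\rho^n$. It is a power series in $\rho$ if $n$ is odd, and in $\rho^2$ and $\rho^n\log\rho$ if $n$ is even. The terms preceding $\rho^n$, and the trace of the coefficient of $\rho^n$, are independent of $\tau$. Every coefficient is a polynomial in $\tau$ and its derivatives. We call such a $\tau$ a \Defn{stress tensor}.

Any trace-free symmetric tensor can be written as
\[
\tau=\en\,\big(dt^2+\tfrac1{n-1}q_t\big)+dt\otimes\mo+\mo\otimes dt+\hat\tau ,
\]
where the one-form $\mo$ and the trace-free \Defn{anisotropic part} $\hat\tau$ are tangent to $\Sigma$. The divergence equation is a linear symmetric hyperbolic system for $(\en,\mo)$, with principal part $\partial_t\en-\Div\mo$, $(n-1)\partial_t\mo-d\en$. Thus $\hat\tau$ may be chosen freely for all $t$, and $(\en,\mo)$ may be chosen freely at $t=0$. Let $\cS$ be the space of trace-free, divergence-free tensors $\sigma$ with $\hat\sigma=0$. It is parametrized by the initial values $(\en_\sigma,\mo_\sigma)\in C^\infty(\Sigma)\times\Omega^1(\Sigma)$. The stress tensors with the same anisotropic part as $\tau$ form the affine space $\tau+\cS$.

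Fix a slice $t=\psi(\rho,\theta)$ orthogonal to the boundary, so that $\psi$ is smooth and $O(\rho^2)$. One may take $\psi=0$. The \Defn{model} $F_\tau$ is the data induced on this slice by an asymptotic sum of \eqref{FG}, extended to $M$ in any way. It is well defined modulo $O(\rho^\infty)$, and
\begin{equation}\label{model}
F_\tau-(b,0)=O(\rho),\qquad \Phi(F_\tau)=O(\rho^\infty),
\end{equation}
the latter by the Gauss and Codazzi equations.

Replacing $\tau$ by $\tau+\sigma$, with $\sigma\in\cS$, changes $\gamma_\rho$ by $\rho^n\sigma+O(\rho^{n+1})$. In particular the shift of $\rho^2\mathbf g$ changes by $\rho^n\mo_\sigma$ to leading order. The $\rho$-derivative of this term is the only contribution of order $\rho^{n-1}$ to the second fundamental form of the slice in $\rho^2\mathbf g$. With the convention that $2K$ is the Lie derivative of the metric along the future unit normal, we find
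\begin{equation}\label{variation}
F_{\tau+\sigma}-F_\tau=E(\sigma)+O(\rho^{n+1}),
\end{equation}
where the only nonzero components of $E(\sigma)=(h,p)$ are
\begin{equation}\label{E}
h_{AB}=\tfrac1{n-1}\rho^n\en_\sigma\,q_{AB},\qquad p_{\nu A}=\tfrac n2\rho^n(\mo_\sigma)_A .
\end{equation}
We cut $E(\sigma)$ off outside a fixed small neighborhood of $\Sigma$. When $\sigma$ ranges over a neighborhood of zero in a finite-dimensional subspace of $\cS$, Borel's lemma allows us to choose $F_{\tau+\sigma}$ smooth in $\sigma$, in such a way that \eqref{model} and \eqref{variation} may be differentiated in $\sigma$. We always do so.

\subsection{The corner conditions}\label{sec:corner}
We say that $D$ is \Defn{compatible with $\gamma$}, with stress tensor $\tau$, if
\[
D-F_\tau=O(\rho^\infty).
\]

For $n=3$, compatible vacuum data satisfies the hypotheses of Friedrich's existence theorem \cite{F95}, which we recall from \cite[Theorem 3.1]{F14}. Let $M$ be orientable. Suppose that $\rho^2g$, $\rho K$ and the rescaled Weyl tensor computed from the data extend smoothly to $\bar M$, and that the data and $[\gamma]$ satisfy the corner conditions for a slice orthogonal to the boundary. Then there is, locally in time, a vacuum spacetime with a smooth conformal extension that induces both the data and $[\gamma]$. The corner conditions are the following. In Friedrich's gauge, the conformal field equations and the Taylor series of the data determine a formal solution along $\Sigma$. This formal solution must satisfy, to all orders in time, the boundary condition associated with $[\gamma]$.

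If $D$ is compatible with $\gamma$, then it has the same Taylor series as the data induced by \eqref{FG}. That metric has a smooth conformal extension and is Einstein to infinite order. Hence its Weyl tensor vanishes at $\rho=0$, and it solves the conformal field equations to infinite order there. Its Taylor series is therefore the formal solution in question, and it satisfies the boundary condition because it induces $[\gamma]$.

\subsection{The approximation theorems}
Fix a boundary metric $\gamma$ and a stress tensor $\tau$.

\begin{theorem}\label{Density}
Let $\cX_\delta$ be either $\cA_\delta$ with $0<\delta<n$, or $\cH_\delta$ with $n/2\leq\delta<n$. Let $D$ be a vacuum data set on $M$ with $D-F_\tau\in\cX_\delta$, and let $\Omega\subset M$ be compact. Then there is a sequence of vacuum data sets $D_i$ on $M$ such that
\begin{enumerate}
\item each $D_i$ is compatible with $\gamma$, with a stress tensor in $\tau+\cS$;
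\item $D_i=D$ on $\Omega$; and
\item $D_i-D\to0$ in $\cX_\delta$.
\end{enumerate}
\end{theorem}

Since $\delta<n$, the hypothesis does not depend on $\tau$. The anisotropic part of the stress tensor can therefore be prescribed at will. For $\delta<1$ the hypothesis does not depend on $\gamma$ either, except through $q$. It then holds, in a suitable collar and for small $\delta$, for all smoothly compactifiable or polyhomogeneous asymptotically hyperbolic data with $|K|_g\to0$. Here $q$ may be any representative of the conformal infinity. Together with \S\ref{sec:corner}, this gives the following.

\begin{corollary}\label{Evolve}
Let $n=3$, let $M$ be orientable, and let $D$ be vacuum with $D-(b,0)\in\cA_\delta$ for some $\delta\in(0,1)$. For every boundary metric $\gamma$ and every compact $\Omega\subset M$, the data $D$ is a limit in $\cA_\delta$ of vacuum data sets that equal $D$ on $\Omega$ and have, locally in time, smoothly conformally compact developments with conformal boundary $[\gamma]$.
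\end{corollary}

Taking $q$ of constant curvature and $\gamma=-dt^2+q$ gives the reflecting boundary condition. Thus this condition places no restriction on the geometry of any compact part of the initial data. We make no claim that the times of existence are uniform along the sequence.

Suppose next that $\gamma$ is the Einstein cylinder and that $F_\tau$ is, near $\Sigma$, the hyperbolic slice of anti-de Sitter space. The mass and the other charges of $D=F_\tau+u$ are obtained by cutting $u$ off away from $\Sigma$, applying the linearization of $\Phi$ at $F_\tau$, and integrating against Killing data of size $\rho^{-1}$; see \cite{Michel}. For vacuum data the integrand is quadratic in $u$ near $\Sigma$, so the charges are continuous in $\cH_{n/2}$. Hence they converge in Theorem \ref{Density} whenever $\delta\geq n/2$.

Our second theorem concerns data that is already compatible to a finite order beyond $n$. Recall that \Defn{Killing initial data} are the solutions of the adjoint linearized constraint equations.

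\begin{theorem}\label{HighOrder}
Let $D$ be a vacuum data set with $D-F_\tau\in\cA_\delta$ for some $\delta>n$, and let $U=\{0<\rho<\rho_0\}$ with $\rho_0$ small. There are a finite-dimensional subspace $\cV\subset\cS$, a sequence $\sigma_i\to0$ in $\cV$, and vacuum data sets $D_i$ on $M$ such that
\begin{enumerate}
\item $D_i$ is compatible with $\gamma$, with stress tensor $\tau+\sigma_i$;
\item $D_i=D$ outside $U$; and
\item $D_i-F_{\tau+\sigma_i}\to D-F_\tau$ in $\cA_\delta$.
\end{enumerate}
If $D$ has no nonzero Killing initial data on $U$, one may take $\cV=0$.
\end{theorem}

For example, let $n=3$, let $D$ be smoothly compactifiable, and suppose that $D-F_\tau=O(\rho^{m+1})$ with $m\geq3$. Taking $\delta=m+\frac12$, we obtain $\rho^2g_i\to\rho^2g$ in $C^m(\bar M)$ and $\rho K_i\to\rho K$ in $C^{m-1}(\bar M)$.

We now outline the proofs. We work on the collar $U$, which has two kinds of ends. At $\Sigma$ we must match a model to infinite order, and at $\{\rho=\rho_0\}$ we must match $D$ to infinite order. In \S\ref{sec:linear} we show that the linearized constraint operator is surjective for weights $\delta<n$, and that for $\delta>n$ its cokernel is removed by varying the stress tensor. In \S\ref{sec:correct} we correct approximate solutions. If the error decays rapidly, the correction decays slightly faster at both ends than the norm in which it is small would require. In \S\ref{sec:construct} we pass from $\delta<n$ to $\delta>n$ by integrating ordinary differential equations toward $\Sigma$. We then truncate and correct infinitely many times, gaining decay at each step.

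\section{Technical preliminaries}

For the rest of the paper we fix the given data $D=(g,\pi)$ and a collar $U=\{0<\rho<\rho_0\}$ with $\rho_0<1$. We write $\Sigma'=\{\rho=\rho_0\}$. We choose $b$ equal to $g$ near $\Sigma'$, and we extend all models so that they equal $D$ on a neighborhood of $M\smallsetminus U$. The letter $F$ denotes any such model. Let $x\colon U\to(0,1]$ be a smooth function equal to $1$ near $\Sigma$, and equal to the distance to $\Sigma'$ near $\Sigma'$. The fields $E(\sigma)$ are supported where $x=1$.

\subsection{Function spaces}\label{sec:spaces}
Let $H^k_{\alpha,\delta}$ be the space of tensor fields on $U$ with norm given by
\[
\|u\|^2_{H^k_{\alpha,\delta}}=\sum_{j\leq k}\int_U x^{2j}|\nabla^ju|^2\,x^{-2\alpha}\rho^{-2\delta}\,\rho^{n-1}dV_b .
\]
For pairs of fields we write $H^{k,l}_{\alpha,\delta}=H^k_{\alpha,\delta}\times H^l_{\alpha,\delta}$. Set $\cH_{\alpha,\delta}=\bigcap_kH^k_{\alpha,\delta}$, and let $\cA_{\alpha,\delta}\subset\cH_{\alpha,\delta}$ consist of the fields that are of class $\cA_\delta$ near $\Sigma$. All these spaces shrink as the weights increase, and $C_c^\infty(U)$ is dense in each. Integration against $dV_b$ identifies the dual of $H^0_{\alpha,\delta}$ with $H^0_{-\alpha,\lambda}$, where throughout
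\[
\lambda=n-1-\delta .
\]
Integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{interpolate}
\cA_{\alpha,\delta}\cap H^0_{\alpha+\eta,\delta+\eta}\subset\cA_{\alpha+\eta/2,\delta+\eta/2}\qquad(\eta>0).
\end{equation}

The metric $x^{-2}b$ is complete and has bounded geometry, and the weights vary by bounded factors on its unit balls. Local estimates on these balls may therefore be summed to give weighted estimates. In particular, for $k>n/2$,
\begin{equation}\label{Sobolev}
|u|\leq C\,x^{\alpha-n/2}\rho^{\delta-(n-1)/2}\|u\|_{H^k_{\alpha,\delta}} .
\end{equation}

In order to use the same weights for all fields, we adopt two conventions on $U$. We multiply $\Phi$ by $x^2$. Also, if $B=(g_B,\pi_B)$ is a data set and $u=(h,p)$, then $B+u$ means $(g_B+h,\pi_B+x^{-1}p)$. Neither convention has any effect near $\Sigma$.

A data set $B$ on $U$ is \Defn{tame} if $B=F+u$ and, for some $\kappa\in(0,\frac12]$,
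\begin{equation}\label{tame}
x^j|\nabla^ju|\leq C_j(x\rho)^\kappa\quad\text{for all }j .
\end{equation}
If $\alpha\geq n$, this holds when $u\in\cH_{\alpha,\delta}$ with $\delta\geq n/2$, and when $u\in\cA_{\alpha,\delta}$ with $\delta>0$.

The expression $\Phi(F+u)$ is a uniformly smooth function of $x^j\nabla^jh$ for $j\leq2$ and of $x^j\nabla^jp$ for $j\leq1$. Thus $u\mapsto\Phi(F+u)$ maps each of the two spaces just named smoothly to itself, on the open set where the metric is positive. Moreover, let $\alpha\geq n$, $\delta\geq n/2$ and $k\geq n$. Then, by \eqref{Sobolev} and the local algebra property of $H^k$,
\begin{equation}\label{nonlinear}
v\mapsto\Phi(B+v)-\Phi(B)
\end{equation}
is smooth from a ball in $H^{k+2,k+1}_{\alpha,\delta}$ to $H^k_{\alpha,\delta}$. It is jointly smooth in $(B,v)$ when $B$ is measured in the uniform norm of $k+2$ derivatives $x\nabla$.

\subsection{Differential operators}\label{sec:operators}
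Let $L_B$ be the linearization of $\Phi$ at $B$, and let $L_{B,u}=\int_0^1L_{B+tu}\,dt$, so that $\Phi(B+u)=\Phi(B)+L_{B,u}u$. In what follows $L$ denotes any such operator formed from tame data. We compare it with
\[
L_0(h,p)=x^2\big(\Div\Div h-\Delta\tr h+(n-1)\tr h,\ \Div(x^{-1}p)\big).
\]
When written in terms of $x\nabla$, these operators have coefficients that are bounded with all derivatives, and the coefficients of $L-L_0$ obey the bound \eqref{tame}.

A star denotes the formal adjoint with respect to $b$ and $dV_b$. For $\xi=(N,Y)$ we have
\begin{equation}\label{adjoint}
\begin{gathered}
L_0^*\xi=\big(T-(\tr T)b,\ -x^{-1}S\big),\\
T=\Hess(x^2N)-x^2Nb,\qquad S=\tfrac12\mathcal L_{x^2Y}b .
\end{gathered}
\end{equation}
Korn's inequality and interpolation on unit balls give
\begin{equation}\label{localKorn}
\|\xi\|_{H^{k+2,k+1}}\leq C\big(\|L_0^*\xi\|_{H^k}+\|\xi\|_{H^0}\big)
\end{equation}
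for any weights, with the corresponding regularity statement. The same holds for $L^*$. Up to normalization, the solutions of $L_B^*\xi=0$ are the Killing initial data of $B$.

Given $(\alpha,\delta)$, let $P$ be the adjoint of $L_0$ in the inner product of $H^0_{\alpha,\delta}$:
\[
P\zeta=\omega L_0^*(\omega^{-1}\zeta),\qquad \omega=x^{2\alpha}\rho^{2\delta+1-n}.
\]
It maps $H^{k+4,k+2}_{\alpha,\delta}$ to $H^{k+2,k+1}_{\alpha,\delta}$. The system $LP$ is uniformly elliptic in the sense of Douglis and Nirenberg, of order four in the scalar unknown and two in the vector unknown. Indeed, its off-diagonal entries have orders three and one in these unknowns, respectively. The symbol of the scalar entry of $L_BP$ at a covector $\vartheta$ is
\[
x^4\,|\vartheta|^2_{g_B}\,|\vartheta|_b^2\,\tr_{g_B}\big(b|_{\ker\vartheta}\big)>0 ,
\]
and that of the vector entry is $\frac12x^2(|\vartheta|_b^2+\vartheta\otimes\vartheta)$. Since the symbols are positive, ellipticity is preserved under averaging and under convex combination with $L_0P$.

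Near $\Sigma$ we use a prime for $\partial_s$, and $\tr_\Sigma$ for the trace over tangential indices. Discarding from $L_0$ all terms containing tangential derivatives leaves the \Defn{indicial operator}
\begin{equation}\label{indicial}
I(h,p)=\begin{pmatrix}
(\partial_s+n)\big((n-1)h_{\nu\nu}-(\tr_\Sigma h)'\big)\\[2pt]
(\partial_s+n)p_{\nu A}\\[2pt]
(\partial_s+n-1)p_{\nu\nu}-\tr_\Sigma p
\end{pmatrix}.
\end{equation}
Its rows are the scalar, tangential and normal components. Note that $IE(\sigma)=0$ near $\Sigma$. As an operator in $\partial_s$ and $\partial_\theta$, the difference $L_0-I$ has coefficients that are $O(\rho)$. Consequently, if $L$ is formed from data in $F+\cA_\delta$ and $0<\kappa\leq\min(\delta,1)$, then near $\Sigma$
\begin{equation}\label{gain}
L-I\colon\cA_{\delta'}\to\cA_{\delta'+\kappa}\quad\text{for every }\delta' .
\end{equation}
The bounds are uniform along convergent sequences of data.

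\section{Analysis on the collar}\label{sec:linear}

\subsection{Estimates at the ends}
Weighted inequalities of the following kind are proved in \cite{CD03}. We include a proof because we need every weight other than $\delta=n$.

\begin{lemma}\label{Coercive}
Let $\alpha\geq2$ and $\delta\neq n$. There are a compact set $U_0\subset U$ and a constant $C$ such that
\[
\|\xi\|_{H^{2,1}_{-\alpha,\lambda}}\leq C\|L_0^*\xi\|_{H^0_{-\alpha,\lambda}}
\quad\text{and}\quad
\|\zeta\|_{H^{4,2}_{\alpha,\delta}}\leq C\|L_0P\zeta\|_{H^0_{\alpha,\delta}}
\]
for all $\xi$ and $\zeta$ in the indicated spaces that vanish on $U_0$. The constant is locally uniform in $(\alpha,\delta)$.
\end{lemma}

\begin{proof}
For the first estimate we may assume that $\xi$ is smooth and compactly supported, either near $\Sigma$ or near $\Sigma'$.

Near $\Sigma$ we use the norm and inner product of $L^2(e^{2\lambda s}ds\,d\theta)$. Since $\langle z',z\rangle=-\lambda\|z\|^2$, we have
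\begin{equation}\label{Hardy}
|\lambda+1|\,\|z\|\leq\|z'-z\| ,
\end{equation}
and $\lambda+1\neq0$ by hypothesis. Let $\cD=e^{-s}\nabla^q$ and $W=N'-N$. Write $Y=f\nu+e^{-s}Z$, with $Z$ an $s$-dependent vector field on $(\Sigma,q)$. From \eqref{b} we compute
\begin{equation}\label{components}
\begin{aligned}
T_1&:=T_{\nu\nu}=W'+W, & S_1&:=S_{\nu\nu}=f',\\
T_2&:=T_{\nu\,\cdot}=\cD W, & S_2&:=2S_{\nu\,\cdot}=Z'-Z+\cD f,\\
T_3&:=\tr_\Sigma T=\cD\cdot\cD N+(n-1)W,\quad & S_3&:=\tr_\Sigma S=\cD\cdot Z+(n-1)f .
\end{aligned}
\end{equation}
Integration by parts on $\Sigma$ gives
\begin{align}
(n-1)\|W\|^2&=\langle T_3,W\rangle+\langle T_2,\cD N\rangle,\label{id1}\\
(n-1)\|f\|^2&=\langle S_2,Z\rangle+\langle S_3,f\rangle+(\lambda+1)\|Z\|^2 .\label{id2}
\end{align}
Next, $\cD\cdot(Z'-Z)=(\cD\cdot Z)'$ and $\langle f'+2\lambda f,f\rangle=-\langle S_1,f\rangle$. Therefore
\[
\langle\cD f,Z'-Z\rangle=\langle f'+2\lambda f,\cD\cdot Z\rangle=\langle f'+2\lambda f,S_3\rangle+(n-1)\langle S_1,f\rangle ,
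\]
and so
\begin{equation}\label{id3}
\|Z'-Z\|^2=\langle S_2,Z'-Z\rangle-\langle S_3,f'+2\lambda f\rangle-(n-1)\langle S_1,f\rangle .
\end{equation}
By \eqref{Hardy}, the identities \eqref{id1} and \eqref{id3} bound $\|N\|^2$ and $\|Z\|^2$ by $C\|L_0^*\xi\|\,\|\xi\|_{H^{2,1}}$. Then \eqref{id2} gives the same bound for $\|f\|^2$. The estimate now follows from \eqref{localKorn}.

Near $\Sigma'$ put $\tilde N=x^2N$ and $\tilde Y=x^2Y$. Since $2\alpha-4>-1$, two applications of Hardy's inequality give
\[
\int x^{2\alpha-4}\tilde N^2\,dV_b\leq C\int x^{2\alpha}|\Hess\tilde N|^2\,dV_b .
\]
If the support is close enough to $\Sigma'$, we may replace $\Hess\tilde N$ by $T$. With $f=\langle\tilde Y,\nabla x\rangle$, the divergence of $x^{2\alpha-3}\big(\frac12|\tilde Y|^2\nabla x+f\tilde Y\big)$ is
\[
(2\alpha-3)x^{2\alpha-4}\big(\tfrac12|\tilde Y|^2+f^2\big)+x^{2\alpha-3}\big(2S(\tilde Y,\nabla x)+f\tr S\big),
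\]
up to a term bounded by $Cx^{2\alpha-3}|\tilde Y|^2$. Integrating, we obtain $\int x^{2\alpha-4}|\tilde Y|^2\leq C\int x^{2\alpha-2}|S|^2$. Thus $\|\xi\|\leq C\|L_0^*\xi\|$ in $H^0_{-\alpha,\lambda}$, and we again apply \eqref{localKorn}.

Finally, the first estimate for $\xi=\omega^{-1}\zeta$ gives $\|\zeta\|^2\leq C\|P\zeta\|^2=C\langle L_0P\zeta,\zeta\rangle$ in $H^0_{\alpha,\delta}$. The second estimate follows by ellipticity.
\end{proof}

\subsection{Improvement of weights}
It is essential below that the gain $\eta$ in the next lemma is independent of the data.

\begin{lemma}\label{Shift}
For $\alpha\geq2$ and $\delta\neq n$ there is $\eta=\eta(\alpha,\delta)>0$, locally bounded away from zero, such that the following hold for every $L$ as in \S\ref{sec:operators}.
\begin{enumerate}
\item If $\xi\in H^0_{-\alpha,\lambda}$ and $L^*\xi=0$, then $\xi\in\cH_{-\alpha+\eta,\lambda+\eta}$.
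\item If $\zeta\in\cH_{\alpha,\delta}$ and $LP\zeta\in H^0_{\alpha+\eta,\delta+\eta}$, then $\zeta\in H^0_{\alpha+\eta,\delta+\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (2). The coefficients of $LP-L_0P$ tend to zero at the ends. After enlarging $U_0$, in a way that depends on $L$, the second estimate of Lemma \ref{Coercive} therefore holds for $LP$ with constant $2C$. We may also assume that the coefficients of $LP$ outside $U_0$ are bounded independently of $L$. Multiplying $\zeta$ by a cutoff function, we may assume that it vanishes on $U_0$.

The bounded function $\beta=(x+\epsilon)^{-\eta}(\rho+\epsilon)^{-\eta}$ satisfies $x^j|\nabla^j\beta|\leq C_j\eta\beta$ for $j\geq1$, uniformly in $\epsilon,\eta\in(0,1]$. Hence
\[
\|\beta\zeta\|_{H^{4,2}_{\alpha,\delta}}\leq2C\|\beta LP\zeta\|_{H^0_{\alpha,\delta}}+C'\eta\|\beta\zeta\|_{H^{4,2}_{\alpha,\delta}},
\]
where $C'\geq1$ is independent of $L$ and $\epsilon$, and is locally uniform in $(\alpha,\delta)$. Take $\eta\leq1/(2C')$ and let $\epsilon\to0$.

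The proof of (1) is the same, using the first estimate of Lemma \ref{Coercive}. The derivatives of $\xi$ are controlled by \eqref{localKorn}.
\end{proof}

\subsection{The cokernel}
Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Set $\chi_i=\chi(s-i)$.

\begin{proposition}\label{Cokernel}
Let $B$ be tame and $\alpha\geq2$.
\begin{enumerate}
\item If $\delta<n$, then $L_B^*$ has trivial kernel in $H^0_{-\alpha,\lambda}$.
\item If $\delta>n$, this kernel is a finite-dimensional space $\cK(B)$ independent of $\alpha$ and $\delta$. There is an injective linear map $\xi\mapsto(N_0,Z_0)$, from $\cK(B)$ to pairs consisting of an $L^2$ function and an $L^2$ vector field on $\Sigma$, such that
\begin{equation}\label{pairing}
\int_U\langle\xi,L_B\tilde E\rangle\,dV_b=Q(\xi,\sigma):=n\int_\Sigma\big(N_0\,\en_\sigma+\tfrac12\mo_\sigma(Z_0)\big)\,d\theta
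\end{equation}
whenever $\sigma\in\cS$ and $\tilde E=E(\sigma)+O(\rho^{n+1})$ vanishes near $\Sigma'$.
\end{enumerate}
\end{proposition}

\begin{proof}
The equation $L_B^*\xi=0$ has the usual prolongation. Namely, after differentiating its Killing-type component once, all second derivatives of $\xi$ are expressed linearly in terms of $\Xi=(\xi,\nabla\xi)$. Thus $|\nabla\Xi|\leq C|\Xi|$, locally on $U$ and uniformly near $\Sigma$. In particular the kernel is finite-dimensional.

If $\delta<n$, then $\lambda>-1$, and Lemma \ref{Shift} can be applied repeatedly to raise $\lambda$ without bound. By \eqref{Sobolev}, $\Xi$ decays faster than any exponential in $s$. Gronwall's inequality shows that $\Xi$ vanishes near $\Sigma$, and hence on $U$. This proves (1).

If $\delta>n$, the same lemma shows that $\xi\in\cH_{-2,\lambda}$ for all $\lambda<-1$. This proves that the kernel is independent of the weights. Let $\kappa$ be as in \eqref{tame} and put $\lambda_1=-1+\kappa/2$. Near $\Sigma$ we have $L_0^*\xi=(L_0^*-L_B^*)\xi\in\cH_{\lambda_1}$. Write $\Lambda=L^2(e^{2\lambda_1s}ds\,d\theta)$ on a half-cylinder $s\geq s_0$. If $z$ is smooth and $z'-az\in\Lambda$, then variation of constants shows that
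\begin{itemize}
\item $z\in\Lambda$ if $\lambda_1+a<0$, and
\item $z-e^{as}z_0\in\Lambda$ for some $z_0\in L^2(\Sigma)$ if $\lambda_1+a>0$.
\end{itemize}
By \eqref{components} we have $W'+W=T_1$, $f'=S_1$ and $(\cD f)'+\cD f=\cD S_1$. So $W$, $f$ and $\cD f$ lie in $\Lambda$. The equations $N'-N=W$ and $Z'-Z=S_2-\cD f$ then give
\[
N-e^sN_0\in\Lambda,\qquad Z-e^sZ_0\in\Lambda .
\]
If $N_0$ and $Z_0$ vanish, then $\xi\in H^0_{-\alpha,\lambda_1}$ with $\lambda_1>-1$, and $\xi=0$ by (1).

Since $\chi_i\tilde E$ has compact support, the left side of \eqref{pairing} is unchanged when $\tilde E$ is replaced by $(1-\chi_i)\tilde E$. The field $L_B((1-\chi_i)\tilde E)$ differs from $I((1-\chi_i)E(\sigma))$ by a field that is supported in $s\geq i$ and bounded by $C\rho^{n+\kappa}$. As $dV_b=e^{(n-1)s}ds\,d\theta$, its contribution tends to zero. The field $I((1-\chi_i)E(\sigma))$ is supported in $i\leq s\leq i+1$ and bounded by $C\rho^n$, so only the leading part $e^s(N_0,Z_0)$ of $\xi$ contributes in the limit. Finally $e^{ns}(\partial_s+n)z=(e^{ns}z)'$, so \eqref{indicial} and \eqref{E} show that this contribution is $Q(\xi,\sigma)$.
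\end{proof}

We call a finite-dimensional subspace $\cV\subset\cS$ \Defn{transverse for $B$} if no nonzero $\xi\in\cK(B)$ satisfies $Q(\xi,\cV)=0$. Since $\en_\sigma$ and $\mo_\sigma$ are arbitrary smooth fields, there is always a transverse subspace of dimension $\dim\cK(B)$.

\section{Correction of approximate solutions}\label{sec:correct}

We use the following proposition three times. In it, $\cX$ stands for either $\cH$ or $\cA$. We require $\delta_0\geq n/2$ in the first case and $\delta_0>0$ in the second.

\begin{proposition}\label{Correct}
Let $\alpha\geq n$, $\delta\geq n/2$ and $\delta\neq n$. Let $B$ be vacuum on $U$, with $B-F_\tau\in\cX_{\alpha,\delta_0}$. If $\delta<n$ let $\cV=0$, and if $\delta>n$ let $\cV$ be transverse for $B$. For $\sigma$ near zero in $\cV$, let $\Theta(\sigma)$ be either $E(\sigma)$ or $F_{\tau+\sigma}-F_\tau$. Suppose that $B_i$ are data sets on $U$ such that
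\begin{enumerate}
\item[(a)] $B_i-F_\tau\in\cA_{\alpha,\delta_0}$, and $B_i-B\to0$ in $\cX_{\alpha,\delta_0}$;
\item[(b)] the maps $\sigma\mapsto\Phi(B_i+\Theta(\sigma))$ are smooth with values in $\cA_{\alpha,\delta}$, and converge in $\cX_{\alpha,\delta}$ to $\Phi(B+\Theta(\sigma))$, uniformly with all $\sigma$-derivatives.
\end{enumerate}
Then for large $i$ there are $\sigma_i\in\cV$ and $v_i\in\cA_{\alpha,\delta}$ with the following properties.
\begin{enumerate}
\item The data $\tilde B_i=B_i+\Theta(\sigma_i)+v_i$ is vacuum, $\sigma_i\to0$, and $v_i\to0$ in $\cX_{\alpha,\delta}$.
\item If $\delta>n$, then $\cV$ is transverse for $\tilde B_i$.
\item If $\Phi(B_i+\Theta(\sigma_i))\in H^0_{\alpha+\eta,\delta+\eta}$, with $\eta$ as in Lemma \ref{Shift}, then $v_i\in\cA_{\alpha+\eta/2,\delta+\eta/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We omit the weights $(\alpha,\delta)$ from the notation for Sobolev spaces.

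\emph{The linear problem.} Consider the operators $((1-t)L_0+tL_B)P\colon H^{4,2}\to H^0$ for $0\leq t\leq1$. By ellipticity and Lemma \ref{Coercive}, each has closed range and finite-dimensional kernel. At $t=0$ the operator is formally self-adjoint, and so has index zero. Hence $L_BP$ is Fredholm.

Let $\dot\Theta$ be the derivative of $\Theta$ at zero. By (b), $L_B\dot\Theta\sigma\in\cH_{\alpha,\delta}$. By \eqref{variation} and Proposition \ref{Cokernel}, no nonzero element of the dual of $H^0$ annihilates both $L_B(C_c^\infty(U))$ and $L_B\dot\Theta(\cV)$. There is therefore a finite-dimensional space $\cC\subset C_c^\infty(U)$ such that
\[
A\colon H^{k+4,k+2}\times\cC\times\cV\to H^k,\qquad A(\zeta,c,\sigma)=L_B(P\zeta+c+\dot\Theta\sigma),
\]
is onto for $k=0$. By elliptic regularity it is onto for all $k$, and its finite-dimensional kernel does not depend on $k$. Choose a linear map $\ell$, with values in a Euclidean space, that restricts to an isomorphism on this kernel. We may take $\ell$ to depend only on $c$, $\sigma$ and the integrals of $\zeta$ against finitely many fields in $C_c^\infty(U)$. Then $(A,\ell)$ is an isomorphism for every $k$.

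\emph{The nonlinear problem.} For $z=(\zeta,c,\sigma)$ set
\[
G_i(z)=\Phi(B_i+\Theta(\sigma)+P\zeta+c),
\]
and define $G$ in the same way from $B$. Let $k\geq n$. By (a), (b) and \eqref{nonlinear}, we have $G_i\to G$ in $C^2$ on a ball about the origin. Also $G(0)=0$ and $DG(0)=A$. By the inverse function theorem, for large $i$ the map $(G_i,\ell)$ has a unique zero $z_i=(\zeta_i,c_i,\sigma_i)$ in a fixed small ball. Moreover $z_i\to0$, and the derivative at $z_i$ is invertible. We define $z_i$ using $k=n$. By uniqueness, $z_i\to0$ for every $k$. Put $v_i=P\zeta_i+c_i$.

For fixed $i$, the field $\zeta_i$ solves a uniformly elliptic quasilinear system. Interior regularity on the unit balls of $x^{-2}b$ shows that all its derivatives $x^j\nabla^j\zeta_i$ are bounded. With $L=L_{B_i+\Theta(\sigma_i),v_i}$, the system reads
\begin{equation}\label{linearform}
LP\zeta_i=-\Phi(B_i+\Theta(\sigma_i))-Lc_i .
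\end{equation}
Linear elliptic estimates now give $\zeta_i\in\cH_{\alpha,\delta}$. In particular $\tilde B_i$ is tame.

\emph{Tangential derivatives.} We use the parameter trick of \cite{Angenent}. Take finitely many vector fields $X_a$ that span the tangent spaces of $\Sigma$, and multiply them by a cutoff function of $s$ equal to $1$ near $\Sigma$. We choose the cutoff to be supported where $x=1$, and away from the supports of the fields defining $\cC$ and $\ell$. For small $y=(y_a)$, let $\varphi_y$ be the time-one flow of $\sum y_aX_a$. It preserves $\rho$ and $x$. By diffeomorphism invariance of $\Phi$,
\[
G_{i,y}(z):=\varphi_y^*\,G_i(\varphi_{y*}\zeta,c,\sigma)=\Phi\big(\varphi_y^*(B_i+\Theta(\sigma))+P_y\zeta+c\big),
\]
where $P_y=\varphi_y^*P\varphi_{y*}$. The fields $B_i$ and $\Theta(\sigma)$, and the coefficients of $P$, have bounded tangential derivatives of all orders. Together with (b) and \eqref{nonlinear}, this shows that $G_{i,y}(z)$ is smooth in $(y,z)$.

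By the implicit function theorem, the zero of $(G_{i,y},\ell)$ near $z_i$ is unique and depends smoothly on $y$. But $(\varphi_y^*\zeta_i,c_i,\sigma_i)$ is a continuous family of zeros. Hence $y\mapsto\varphi_y^*\zeta_i$ is smooth with values in $H^{n+4,n+2}$. Differentiating at $y=0$, we find that all tangential derivatives of $\zeta_i$ near $\Sigma$ lie in $H^0$. The same is true of all its $s$-derivatives, so $\zeta_i\in\cA_{\alpha,\delta}$ by interpolation.

If $\cX=\cA$, then $G_{i,y}$ converges, with all derivatives in $(y,z)$, to the map $G_y$ formed from $B$. Since $G_y(0)=0$ for all $y$, the $y$-derivatives of $\varphi_y^*\zeta_i$ tend to zero as $i\to\infty$. Thus $\zeta_i\to0$ in $\cA_{\alpha,\delta}$. This proves (1).

\emph{The remaining claims.} If $\xi\in\cK(\tilde B_i)$ and $Q(\xi,\cV)=0$, then by \eqref{pairing} $\xi$ annihilates the range of $DG_i(z_i)$. That map is onto, so $\xi=0$. This proves (2). Claim (3) follows from \eqref{linearform}, Lemma \ref{Shift}(2) and \eqref{interpolate}.
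\end{proof}

\section{Construction of compatible initial data}\label{sec:construct}

\subsection{Crossing the critical weight}
Data with slow decay need not have a stress tensor, or even a finite mass. The next step produces nearby data that agrees with a model beyond order $n$.

\begin{proposition}\label{Cross}
Let $\alpha\geq n$ and $0<\delta<n$. Let $B=F_\tau+u$ be vacuum on $U$, with $u\in\cA_{\alpha,\delta}$. Then there are $\delta_1>n$, stress tensors $\tau_i\in\tau+\cS$, and vacuum data sets $\tilde B_i$ on $U$ such that
\[
\tilde B_i-F_{\tau_i}\in\cA_{\alpha,\delta_1}\quad\text{and}\quad\tilde B_i-B\to0\ \text{ in }\cA_{\alpha,\delta}.
\]
\end{proposition}

\begin{proof}
Put $\kappa=\min(\delta,\frac12)$ and $\delta_1=n+\kappa/2$. We first construct a right inverse of the indicial operator. For $z$ supported near $\Sigma$ let
\[
Jz(s)=\int_{-\infty}^se^{-n(s-s')}z(s')\,ds' ,
\]
so that $(\partial_s+n)Jz=z$. Given $r$ supported near $\Sigma$, with scalar, tangential and normal components $(r_0,r_A,r_\nu)$, define $\mathcal Rr=(h,p)$ by
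\[
h_{\nu\nu}=\frac{r_0}{n(n-1)},\quad h_{AB}=\frac{Jr_0}{n(n-1)}\,q_{AB},\quad p_{\nu A}=Jr_A,\quad p_{AB}=-\frac{r_\nu}{n-1}\,q_{AB},
\]
and $h_{\nu A}=p_{\nu\nu}=0$. Then $(n-1)h_{\nu\nu}-(\tr_\Sigma h)'=Jr_0$, and \eqref{indicial} gives $I\mathcal Rr=r$. If $r$ is supported in $\{s\geq i\}$, so is $\mathcal Rr$. By Young's inequality, $\mathcal R$ is bounded on $\cA_{\delta'}$ for every $\delta'<n$. If $z\in\cA_{\delta_1}$, then near $\Sigma$ the field $Jz$ differs from $\rho^n\int e^{ns}z\,ds$ by an element of $\cA_{\delta_1}$, and the integral is smooth on $\Sigma$. Comparing with \eqref{E}, we see that
\begin{equation}\label{Rhigh}
\mathcal R(\cA_{\delta_1})\subset E(\cS)+\cA_{\delta_1}.
\end{equation}

For large $i$ we now define, recursively in $m$,
\[
u_i^0=\chi_iu,\qquad r_i^m=\Phi(F_\tau+u_i^m),\qquad u_i^{m+1}=u_i^m-\mathcal Rr_i^m .
\]
Each $r_i^m$ is supported in $\{s\geq i\}$. As $i\to\infty$ with $m$ fixed, induction on $m$ shows that $u_i^m\to u$ and $r_i^m\to0$ in $\cA_{\alpha,\delta}$. Furthermore
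\[
r_i^{m+1}=(I-L)\mathcal Rr_i^m ,
\]
where $L$ is the linearization averaged over the segment from $F_\tau+u_i^m$ to $F_\tau+u_i^{m+1}$. By \eqref{gain}, if $r_i^m\to0$ in $\cA_{\delta'}$ for some $\delta'<n$, then $r_i^{m+1}\to0$ in $\cA_{\delta'+\kappa}$. After finitely many steps we may take $\delta'=n-\kappa/2$. We thus reach an $m$, independent of $i$, for which $r_i^m\to0$ in $\cA_{\alpha,\delta_1}$. For this $m$ set $B_i=F_\tau+u_i^m$.

We claim that, for fixed $i$, every iterate lies in $E(\cS)+\cA_{\alpha,\delta_1}$. This is clear for $u_i^0$. If it holds for one iterate, then the corresponding residual lies in $\cA_{\delta_1}$, by \eqref{model}, \eqref{gain} and the identity $IE(\sigma)=0$. By \eqref{Rhigh} it then holds for the next iterate.

Choose $\cV$ transverse for $B$, and take $\Theta=E$. Near $\Sigma$ we have
\[
\Phi(B_i+E(\sigma))=r_i^m+(L_{B_i,E(\sigma)}-I)E(\sigma).
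\]
The last term is $O(\rho^{n+\kappa})$, and it converges in $\cA_{\delta_1}$, with all $\sigma$-derivatives, as $i\to\infty$. So Proposition \ref{Correct} applies with $\cX=\cA$, and with $(\delta,\delta_1)$ in place of $(\delta_0,\delta)$. It yields vacuum data $\tilde B_i$ with $\tilde B_i-B\to0$ in $\cA_{\alpha,\delta}$ and $\tilde B_i-F_\tau\in E(\cS)+\cA_{\alpha,\delta_1}$. Since $\delta_1<n+1$, the proposition follows from \eqref{variation}.
\end{proof}

\subsection{Matching to infinite order}

\begin{proposition}\label{Iterate}
Let $\alpha\geq n$ and $\delta>n$. Let $F_\tau+u$ be vacuum on $U$, with $u\in\cA_{\alpha,\delta}$, and let $\cV$ be transverse for it. Then every neighborhood of $(0,u)$ in $\cV\times\cA_{\alpha,\delta}$ contains a pair $(\sigma_*,u_*)$ such that $F_{\tau+\sigma_*}+u_*$, extended by $D$ outside $U$, is a smooth vacuum data set on $M$ that is compatible with $\gamma$ and has stress tensor $\tau+\sigma_*$.
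\end{proposition}

\begin{proof}
Set $a_0=0$ and $a_{m+1}=a_m+\frac12\eta(\alpha+a_m,\delta+a_m)$. Since $\eta$ is locally bounded away from zero, $a_m\to\infty$. Write $\cA^m=\cA_{\alpha+a_m,\delta+a_m}$. Starting from $(\sigma^0,u^0)=(0,u)$, we construct $\sigma^m\in\cV$ and $u^m\in\cA^m$ such that $F_{\tau+\sigma^m}+u^m$ is vacuum and $\cV$ is transverse for it.

Given $(\sigma^m,u^m)$, choose $w_i\in C_c^\infty(U)$ converging to $u^m$ in $\cA^m$. We apply Proposition \ref{Correct} in the space $\cA^m$, with $\tau+\sigma^m$ in place of $\tau$, and with
\[
B_i=F_{\tau+\sigma^m}+w_i,\qquad\Theta(\sigma)=F_{\tau+\sigma^m+\sigma}-F_{\tau+\sigma^m}.
\]
Its hypotheses hold by \eqref{model} and \S\ref{sec:spaces}. The error $\Phi(F_{\tau+\sigma^m+\sigma}+w_i)$ vanishes near $\Sigma'$, where the models equal $D$, and it is $O(\rho^\infty)$. Hence part (3) of that proposition applies, and
\[
\sigma^{m+1}=\sigma^m+\sigma_i,\qquad u^{m+1}=w_i+v_i\in\cA^{m+1}
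\]
have the required properties for all large $i$.

Fix $k$ and $\epsilon>0$. At the $m$th step choose $i$ so large that $|\sigma^{m+1}-\sigma^m|$, and the norm of order $k+m$ of $u^{m+1}-u^m$ in $\cA^m$, are at most $2^{-m}\epsilon$. Then $\sigma^m$ converges to some $\sigma_*$, and for each $l$ the sequence $(u^m)_{m\geq l}$ is Cauchy in $\cA^l$. Its limit $u_*$ therefore lies in every $\cA^l$. If $k$ is large and $\epsilon$ is small, then $(\sigma_*,u_*)$ lies in the given neighborhood and $F_{\tau+\sigma_*}+u_*$ has a positive definite metric. It is vacuum by continuity.

Since $u_*$ lies in every $\cA^l$, it is $O(\rho^\infty)$ at $\Sigma$. By \eqref{Sobolev} it also vanishes to infinite order at $\Sigma'$. The extension by $D$ is thus smooth, vacuum and compatible with $\gamma$.
\end{proof}

\subsection{The proofs of Theorems \ref{Density} and \ref{HighOrder}}
In each theorem it suffices to approximate $D$ arbitrarily well in one given seminorm, say of order $k$. Fix $\alpha\geq k+n$. Then the topology of $\cH_{\alpha,\delta}$ controls $k$ unweighted derivatives of the data near $\Sigma'$. So it suffices to approximate on $U$ in the spaces with this weight $\alpha$. The field $u=D-F_\tau$ vanishes near $\Sigma'$, and hence belongs to the relevant space.

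\begin{proof}[Proof of Theorem \ref{HighOrder}]
Choose $\cV$ transverse for $D$, of dimension $\dim\cK(D)$. This choice does not depend on $\alpha$, and $\cV=0$ if there are no Killing initial data on $U$. Now apply Proposition \ref{Iterate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Density}]
Choose $U$ disjoint from $\Omega$. Suppose first that $\cX=\cH$. The data sets $B_i=F_\tau+\chi_iu$ converge to $D$ in $\cH_{\alpha,\delta}$, so $\Phi(B_i)\to0$ in that space. Both $B_i-F_\tau$ and $\Phi(B_i)$ belong to $\cA_{\alpha,\delta}$. Proposition \ref{Correct}, with $\delta_0=\delta$ and $\cV=0$, gives vacuum data $B$ on $U$ that is arbitrarily close to $D$ in $\cH_{\alpha,\delta}$ and satisfies $B-F_\tau\in\cA_{\alpha,\delta}$. If $\cX=\cA$, we simply take $B=D$.

By Proposition \ref{Cross}, there is vacuum data $\tilde B$, arbitrarily close to $B$ in $\cA_{\alpha,\delta}$, with $\tilde B-F_{\tilde\tau}\in\cA_{\alpha,\delta_1}$ for some $\tilde\tau\in\tau+\cS$ and $\delta_1>n$. Proposition \ref{Iterate}, applied to $\tilde B$, gives compatible vacuum data on $M$ that equals $D$ outside $U$ and equals $F_{\tilde\tau+\sigma_*}+u_*$ on $U$. Its difference from $\tilde B$ is
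\[
(F_{\tilde\tau+\sigma_*}-F_{\tilde\tau})+\big(u_*-(\tilde B-F_{\tilde\tau})\big).
\]
The second term can be made arbitrarily small in $\cA_{\alpha,\delta_1}$. The first tends to zero in $\cA_{\alpha,\delta}$ as $\sigma_*\to0$, by \eqref{variation} and because $\delta<n$. Since $\cA_{\alpha,\delta}$ embeds continuously in $\cH_{\alpha,\delta}$, the theorem follows in both cases.
\end{proof}

\end{document}
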